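\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{cord}{Corollary D}
\newtheorem*{tech}{Technical Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\M}{\mathfrak{M}}
\newcommand{\Jb}{\mathbf{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Generic harmonic surfaces are in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a manifold of dimension $n$. For $n\geq 3$, we find an open and dense set of metrics on $M$ for which every prime harmonic map, from every closed Riemann surface, is injective on an open and dense set. The metrics without this property have infinite codimension. For every $n\geq 2$ and every closed Riemann surface of positive genus, we prove that a generic metric on $M$ puts all prime harmonic maps in Whitney's general position. We also find the optimal dimension bounds for immersions and embeddings in generic families. No assumption on curvature, uniqueness, or non-degeneracy is needed. These results strengthen a theorem of Sagman and answer his question on the weak Whitney theorems for harmonic surfaces.
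\end{abstract}

\maketitle

\section{Introduction}

A harmonic map from a surface can fold along curves, and it can cover its image several times without being a conformal covering. These two phenomena stand in the way of a transversality theory for harmonic surfaces like that of Moore \cite{Mo} and White \cite{Wh} for minimal ones. In this paper we deal with both, and show that a generic harmonic surface has the same singularities and self-intersections as a generic smooth map.

Throughout, $\Sigma$ is a closed, connected, oriented surface of genus $g$, and $M$ is an $n$-manifold, not necessarily compact or orientable. Metrics on $\Sigma$ and $M$ are denoted by $\mu$ and $\nu$. They are smooth unless we say otherwise. Spaces of metrics, and of smooth families of metrics, carry the strong $C^\infty$ topology. A property is generic if it holds on a residual set.

\begin{defn}
An injective point of $f:\Sigma\to M$ is a point $p$ such that $df_p$ has rank $2$ and $f^{-1}(f(p))=\{p\}$. If there is one, $f$ is somewhere injective. A harmonic map $f$ is prime if there is no holomorphic or anti-holomorphic diffeomorphism $\psi$ between disjoint non-empty open subsets of $\Sigma$ such that $f\circ\psi=f$.
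\end{defn}

By Sagman's factorization theorem \cite{Sa1}, a harmonic map that is not prime takes values in a geodesic, factors through a holomorphic branched covering, or is invariant under an anti-holomorphic involution. Such a map is nowhere injective.

Our starting point is \cite{Sa2}. There $g\geq 2$, $n\geq 3$, and $\mathbf f$ is an admissible homotopy class, meaning that $\mathbf f_*\pi_1(\Sigma)$ is not abelian. One fixes connected open sets $\M(\Sigma)$ of hyperbolic metrics and $\M(M)$ of metrics on $M$, and asks the following of $\M=\M(\Sigma)\times\M(M)$.

\begin{tech}
For each $(\mu,\nu)\in\M$, the class $\mathbf f$ contains exactly one harmonic map $f_{\mu,\nu}$, and this map has no non-zero Jacobi fields.
\end{tech}

This holds, for instance, for negatively curved metrics on a closed manifold. The main theorem of \cite{Sa2} says that the set $\M^*$ of pairs for which $f_{\mu,\nu}$ is somewhere injective is open, dense, and connected. Sagman also proves the weak Whitney theorems near somewhere injective maps with isolated singularities, and asks whether they hold on all of $\M$ \cite[Question E]{Sa2}. Part of that work builds on an unpublished manuscript of Markovi\'c \cite{Ma} on general position in negatively curved $3$-manifolds.

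Our first result removes the Technical Assumption, leaves the source metric fixed, and treats all surfaces and all homotopy classes at once.

\begin{thma}
Let $n\geq 3$. There is an open and dense set of metrics $\nu$ on $M$ with the following property.
\begin{itemize}
\item[$(*)$] For every closed Riemann surface $\Sigma$ and every prime harmonic map $f:\Sigma\to(M,\nu)$, the set of injective points of $f$ is open and dense.
\end{itemize}
More generally, for every manifold $P$ there is an open and dense set of families $(\nu_t)_{t\in P}$ in which every $\nu_t$ has property $(*)$.
\end{thma}

\begin{remark}
The second statement says that $(*)$ fails only in infinite codimension. It does fail for some metrics, as one sees from maps of high degree onto a totally geodesic surface \cite[Section 1]{Sa1}. For minimal maps it holds for every metric, by the theory of Gulliver--Osserman--Royden \cite{GOR}.
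\end{remark}

We next turn to singularities and self-intersections.

\begin{defn}
A smooth map $f:\Sigma\to M$ is in general position if
\begin{itemize}
\item $n\geq 5$ and $f$ is an embedding;
\item $n=4$ and $f$ is an immersion with normal crossings;
\item $n=3$, every singular point is a cross-cap and shares its image with no other point, and $f$ has normal crossings elsewhere; or
\item $n=2$, every singular point is a fold or a cusp, a cusp shares its image with no other singular point, and the images of the fold curves have normal crossings.
\end{itemize}
\end{defn}

These are the stable maps of singularity theory \cite{GG}.

\begin{thmb}
Let $n\geq 2$ and $g\geq 1$, and fix any metric $\mu$ on $\Sigma$. For a generic metric $\nu$, every prime harmonic map $(\Sigma,\mu)\to(M,\nu)$ is in general position, and all of its Jacobi fields come from conformal vector fields on $\Sigma$.
\end{thmb}

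\begin{thmc}
Let $n\geq 3$ and $g\geq 1$, and fix any smooth family $(\mu_t)_{t\in P}$, where $P$ has dimension $d$. For a generic family $(\nu_t)_{t\in P}$ and all $t\in P$, every prime harmonic map $(\Sigma,\mu_t)\to(M,\nu_t)$ is
\begin{enumerate}
\item an immersion if $d<n-3$, and
\item an embedding if $d<n-4$.
\end{enumerate}
Both bounds are optimal, even in negative curvature.
\end{thmc}

\begin{remark}
Moore proved the statement about Jacobi fields for harmonic surfaces that are assumed to be somewhere injective and free of branch points \cite[Section 3]{Mo}. We leave out $g=0$ because harmonic spheres are minimal. For generic minimal surfaces, see \cite{Mo}, \cite{Wh}, and \cite{Ng}.
\end{remark}

Finally, we return to the setting of \cite{Sa2}. Let $\M^I$ and $\M^E$ be the sets of pairs for which $f_{\mu,\nu}$ is an immersion and an embedding respectively. An inclusion $A\subset B$ is $j$-connected if every map $(D^d,\partial D^d)\to(B,A)$ with $d\leq j$ is homotopic, relative to the boundary, to a map into $A$. Put
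$$k_g=\min\{2g,3g-3\}\geq 3\qquad(g\geq 2).$$

\begin{cord}
Let $g\geq2$, $n\geq3$, let $\mathbf f$ be admissible, and suppose that the Technical Assumption holds. With $k=k_g$,
\begin{enumerate}
\item $\M^*\subset\M$ is open, dense, and $(k-1)$-connected;
\item if $n\geq 4$, then $\M^I\subset\M$ is open, dense, and $\min\{k-1,n-4\}$-connected;
\item if $n\geq 5$, then $\M^E\subset\M$ is open, dense, and $\min\{k-1,n-5\}$-connected.
\end{enumerate}
The number $k_g$ is optimal in (1) for every $g$. If $\mathbf f_*$ is injective on $\pi_1(\Sigma)$ and its image has finite index in no larger subgroup of $\pi_1(M)$, then one can take $k=\infty$.
\end{cord}

In particular, $\M^I$ is connected for $n\geq 5$ and $\M^E$ is connected for $n\geq 6$. So both parts of \cite[Question E]{Sa2} have a positive answer. The last statement responds to \cite[Question F]{Sa2} on incompressible classes: under its hypothesis, $\M^*\subset\M$ is a weak homotopy equivalence.

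\begin{remark}\label{holder}
Corollary D holds for smooth metrics and also for the H\"older regularity used in \cite{Sa2}. In the latter case we take each H\"older space to be the closure of the smooth tensors. On a closed manifold this is the separable version of the space, and separability is also assumed in \cite[Proposition A.4]{Sa2}.
\end{remark}

\subsection{Outline of paper and proofs}
Section 2 contains background. In Section 3 we prove Theorem A. If a prime map is nowhere injective, then some piece of its image is harmonic for two different conformal structures. This is an overdetermined local problem, and a count of Taylor coefficients shows that it has no solutions for most metrics. Lytchak and Petrunin \cite{LP} count jets of metrics in a similar spirit to exclude totally geodesic submanifolds; see also \cite{MW}. For $n=2$, a second count shows that the sheets of a harmonic map vary independently, and this takes the place of injectivity.

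In Section 4 we study the obstructions to transversality, which are Jacobi fields with finitely many singularities. By an argument of Moore \cite[Lemma 3.1]{Mo}, such a field comes from a holomorphic vector field $Z$ on some open set. The problem left open in \cite[Section 6.5]{Sa2} is to continue $Z$ across curves of singular points. We observe that $Z$ solves a linear ordinary differential equation whose coefficients come from the Hopf differential and its variation. This equation is insensitive to folds. The idea is an infinitesimal version of the use of the Hopf differential in \cite{Sa1}.

In Section 5 we deduce the remaining results by counting dimensions, and we give the examples that show optimality. Branch points are handled by stratifying according to the branching orders, as is done for minimal surfaces in \cite{BT}, \cite{Mo}, and \cite{Ng}. The appendix contains the form of the Sard--Smale argument that we need.

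\section{Spaces of harmonic surfaces}

\subsection{Conventions}
Dimensions are real, except that $h^0$ denotes the complex dimension of a space of holomorphic sections. Conformal maps may reverse orientation. A point is regular for $f$ if $df$ has rank $2$ there. We write $A\lesssim B$ if $A\leq CB$ for a constant $C$.

\subsection{Harmonic surfaces}
The facts recalled here can be found in \cite[Section 2]{Mo}. Let $\mathbf F=f^*TM$, with the pullback connection $\nabla$, and extend the metric $\langle\cdot,\cdot\rangle$ complex bilinearly to $\mathbf E=\mathbf F\otimes\C$. The operator $\nabla_{\bar z}$ makes $\mathbf E$ a holomorphic bundle. The map $f$ is harmonic if its tension field $\tau(f,\mu,\nu)$ vanishes, which in a complex coordinate $z=x+iy$ means $\nabla_{\bar z}f_z=0$. In that case the Hopf differential
$$\Phi=\phi\,dz^2,\qquad \phi=\langle f_z,f_z\rangle,$$
is holomorphic. It vanishes identically if and only if $f$ is weakly conformal.

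If $f$ is harmonic and non-constant, its branch divisor $D$ is the divisor of zeros of $f_z\,dz$. We call $f$ unbranched if $D=0$; this allows points of rank $1$. The sections $f_z$ lie in a holomorphic line subbundle
$$\mathbf L\subset\mathbf E,\qquad \mathbf L\simeq\mathbf K^{-1}(D),$$
where $\mathbf K$ is the canonical bundle.

\begin{lem}\label{regular}
The regular points of a prime harmonic map are dense. If $n=2$, a prime harmonic map with $\Phi\equiv0$ is unbranched and somewhere injective.
\end{lem}

\begin{proof}
If the regular points are not dense, the rank is constantly $0$ or $1$ on some open set. In the first case $f$ is locally constant there. In the second, locally $f=\gamma\circ u$ with $\gamma$ a unit speed curve and $du\neq 0$. The tangential part of $\tau=0$ says that $u$ is harmonic, so $u=x$ in a suitable complex coordinate. In both cases translations in $y$ preserve $f$, and $f$ is not prime.

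If $n=2$ and $\Phi\equiv 0$, then $f$ is locally holomorphic or anti-holomorphic. Two regular points with the same image would contradict primality, and such pairs exist near any branch point. So $f$ is an injective immersion.
\end{proof}

\begin{thm}[Sagman, Theorem 1.1 in \cite{Sa1}]\label{factor}
Let $f:\Sigma\to M$ be a harmonic map that has a regular point and is not prime. Then either $f=f_0\circ\pi$, where $\pi:\Sigma\to\Sigma_0$ is holomorphic of degree at least $2$ and $f_0$ is harmonic, or $f$ is invariant under an anti-holomorphic involution of $\Sigma$.
\end{thm}

In \cite{Sa1} the anti-holomorphic case is phrased as a factorization through a Klein surface. Lifting to the complex double gives the form above. It follows that somewhere injective harmonic maps are prime. We use Theorem \ref{factor} only for Corollary D and the examples.

\subsection{The Jacobi operator}
Let $f$ be harmonic and write $\mu=\sigma^2|dz|^2$. The derivative of $\tau$ with respect to the map is $-\Jb$, where
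\begin{equation}\label{jacobi}
-\tfrac{\sigma^2}{4}\,\Jb V=\nabla_z\nabla_{\bar z}V+R(V,f_z)f_{\bar z}=\nabla_{\bar z}\nabla_zV+R(V,f_{\bar z})f_z .
\end{equation}
The operator $\Jb$ is real, elliptic, and formally self-adjoint. Solutions of $\Jb V=0$ are called Jacobi fields. By (\ref{jacobi}), the real part of a holomorphic section of $\mathbf L$ is a Jacobi field. This includes the fields $df(\xi)=2\re(Zf_z)$, where $\xi=Z\partial_z+\bar Z\partial_{\bar z}$ is a conformal vector field. For $g\geq1$, let $a$ be the dimension of the space of global conformal vector fields. Thus $a=2$ if $g=1$, and $a=0$ if $g\geq 2$.

We use Aronszajn's theorem \cite{Ar} in the following form. If a section over a connected surface satisfies $|\Delta Y|\lesssim|Y|+|\nabla Y|$ locally and vanishes on an open set, then it is zero. This applies to Jacobi fields.

For a compactly supported symmetric $2$-tensor $h$ on $M$, set
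$$\G(h)=\frac{d}{d\epsilon}\Big|_{\epsilon=0}\tau(f,\mu,\nu+\epsilon h).$$
The energy is linear in the target metric. Differentiating the first variation formula in the direction $h$ therefore gives
\begin{equation}\label{mixed}
-2\int_\Sigma\langle\G(h),X\rangle\,dA=\frac{d}{d\epsilon}\Big|_{\epsilon=0}\int_\Sigma\tr_\mu(f_\epsilon^*h)\,dA
\end{equation}
for any variation $f_\epsilon$ of $f$ with velocity $X$.

We also need the behaviour of a Jacobi field at an isolated singularity. Compare the reproducing kernels of \cite[Section 3]{Sa2}.

\begin{lem}\label{kernel}
Choose a complex coordinate centred at $p$ and a trivialization of $\mathbf F$. Suppose that a distributional section $X$ satisfies $\Jb X=\sum_{|\alpha|\leq e}c_\alpha\partial^\alpha\delta_p$ near $p$.
\begin{enumerate}
\item Away from $p$, $X$ is smooth and $|\nabla X|\lesssim|z|^{-e-1}$.
\item If $e\geq 1$, then $X=C\sum_{|\alpha|=e}c_\alpha\partial^\alpha\log|z|+o(|z|^{-e})$ as $z\to0$, for a constant $C\neq 0$.
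\item If $X$ is non-zero and supported at $p$, then $\Jb X$ has order at least $2$, and its top order part is divisible by $\partial_z\partial_{\bar z}$.
\end{enumerate}
\end{lem}

\begin{proof}
The principal part of $\Jb$ is the scalar operator $-4\sigma^{-2}\partial_z\partial_{\bar z}$, which gives (3). Moreover, $\Jb$ has a classical pseudodifferential parametrix of order $-2$ \cite[Chapter 7]{Ta}. Its kernel has an expansion along the diagonal that can be differentiated term by term, and the leading term is a non-zero scalar multiple of $\log|z-\zeta|$. Applying the parametrix to $\Jb X$ recovers $X$ up to a smooth section, which gives (1) and (2).
\end{proof}

\section{Somewhere injective harmonic maps}

\subsection{Jets of metrics}
Let $\mathcal J_k$ be the space of $k$-jets at $0$ of metrics on $\R^n$. For semialgebraic sets, projections and closures do not raise the dimension, and the dimension of the source of a map is at most that of the target plus the largest dimension of a fibre \cite{BCR}.

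\begin{lem}\label{thom}
Let $B\subset\mathcal J_k$ be semialgebraic, invariant under changes of coordinates fixing $0$, and of codimension greater than $n+\dim P$. For an open and dense set of families $(\nu_t)_{t\in P}$, no $\nu_t$ has its $k$-jet in $B$ at any point.
\end{lem}

\begin{proof}
The closure of $B$ is invariant, and is a finite union of submanifolds of codimension greater than $\dim(P\times M)$. Avoiding it is an open condition because it is closed, and a dense condition by Thom's jet transversality theorem \cite{GG}.
\end{proof}

Let $\mathcal P_j$ be the space of homogeneous polynomials of degree $j$ on $\R^2$, so that $\dim\mathcal P_j=j+1$. If $\Pi\in\mathcal P_m$ is non-zero, then $\Pi(\partial):\mathcal P_j\to\mathcal P_{j-m}$ is adjoint to multiplication by $\Pi$. Hence it is onto, and its kernel has dimension at most $m$.

\subsection{The image determines the conformal structure}

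\begin{prop}\label{rigid}
Let $n\geq 3$. For an open and dense set of families $(\nu_t)_{t\in P}$, the following holds for all $t$. If $\psi$ is a diffeomorphism between domains in $\C$, and both $f$ and $f\circ\psi$ are harmonic immersions into $(M,\nu_t)$, then $\psi$ is conformal.
\end{prop}

\begin{proof}
Let $Y_k$ be the set of triples of jets $(j^k\nu,j^{k+1}f,j^{k+1}\psi)$ at the origin, where $\nu$ is a metric on $\R^n$, $f:(\R^2,0)\to(\R^n,0)$, and $\psi:(\R^2,0)\to(\R^2,0)$, such that
\begin{itemize}
\item $\ell=df_0$ is injective, and $A=d\psi_0$ is invertible and not conformal;
\item for $u=f$ and for $u=f\circ\psi$, the Taylor terms of degree at most $k-1$ vanish in
\begin{equation}\label{coord}
\Delta u+\Gamma(u)(u_x,u_x)+\Gamma(u)(u_y,u_y).
\end{equation}
\end{itemize}
Here $\Delta$ is the Euclidean Laplacian and $\Gamma$ denotes the Christoffel symbols of $\nu$. The set $Y_k$ is semialgebraic, and its projection $B_k\subset\mathcal J_k$ is invariant under changes of coordinates. A metric that violates the conclusion has, at some point, its $k$-jet in $B_k$ for all $k$. By Lemma \ref{thom}, it is enough to show that the codimension of $B_k$ tends to infinity.

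Fix $k\geq 1$ and a point of $Y_{k-1}$. A point of $Y_k$ above it is given by the next Taylor terms $h,v,w$ of $\nu,f,\psi$, which are homogeneous of degrees $k,k+1,k+1$. The terms of degree $k-1$ in (\ref{coord}) impose affine equations on $(h,v,w)$, with linear parts
\begin{align*}
E_1&=\Delta v+\sum_{i=1}^2\dot\Gamma(\ell x)(\ell e_i,\ell e_i),\\
E_2&=\Delta(v\circ A+\ell w)+\sum_{i=1}^2\dot\Gamma(\ell Ax)(\ell Ae_i,\ell Ae_i).
\end{align*}
In these formulas $x\in\R^2$ and
$$\dot\Gamma^\gamma_{\alpha\beta}=\tfrac12\nu^{\gamma\delta}(0)\big(\partial_\alpha h_{\beta\delta}+\partial_\beta h_{\alpha\delta}-\partial_\delta h_{\alpha\beta}\big).$$

We claim that $(h,v,w)\mapsto(E_1,E_2)$ is onto $(\mathcal P_{k-1}\otimes\R^n)^2$. Choose linear coordinates $y^1,\dots,y^n$ in which $\ell x=(x,0)$, and in which the last $n-2$ coordinate vectors are orthonormal and orthogonal to the first two for $\nu(0)$. For $\gamma\geq 3$, let $q^\gamma$ be a symmetric $2\times2$ matrix with entries in $\mathcal P_{k-1}$. Set
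$$h_{\alpha\beta}=-2\sum_{\gamma\geq 3}y^\gamma q^\gamma_{\alpha\beta}(y^1,y^2)\quad\text{for }\alpha,\beta\leq 2,$$
with all other components zero. If $v$ takes values in the plane $\ell(\R^2)$, then for $\gamma\geq 3$,
$$E_1^\gamma=\tr q^\gamma(x),\qquad E_2^\gamma=\tr\big(AA^{\mathsf T}q^\gamma(Ax)\big).$$
Since $A$ is not conformal, $I$ and $AA^{\mathsf T}$ are linearly independent. So these two polynomials can be prescribed arbitrarily. As $\Delta:\mathcal P_{k+1}\to\mathcal P_{k-1}$ is onto, we can then choose $v$ to prescribe the first two components of $E_1$, and $w$ to prescribe those of $E_2$. This proves the claim.

The fibres of $Y_k\to Y_{k-1}$ therefore have dimension
$$(\dim\mathcal J_k-\dim\mathcal J_{k-1})+(n+2)(k+2)-2nk.$$
Also $\dim Y_0=\dim\mathcal J_0+2(n+2)$. Summing, we obtain
$$\operatorname{codim}B_k\geq\tfrac12(n-2)k(k+1)-2(n+2)(k+1),$$
which tends to infinity because $n\geq3$.
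\end{proof}

\begin{remark}
For $k=21$ the bound is $187n-550>n$. So the open and dense set of metrics in Theorem A can be defined by a pointwise condition on $21$-jets.
\end{remark}

\subsection{Proof of Theorem A}
We show that the conclusion of Proposition \ref{rigid} implies $(*)$, using Sard's theorem as in \cite[Section 4.2]{Sa2}.

\begin{proof}[Proof of Theorem A]
Let $f$ be prime. Since $\Sigma$ is compact, the set of injective points is open. If it is not dense, then by Lemma \ref{regular} there is a disk $\Omega$ that contains no injective points and on which $f$ is an embedding. Choose an open set $U\supset f(\Omega)$ and a smooth map $\rho:U\to\Omega$ such that $\rho\circ f$ is the identity on $\Omega$.

Let $p\in\Omega$ be a regular value of $\rho\circ f:f^{-1}(U)\to\Omega$. The compact set $f^{-1}(f(p))$ is then discrete, say equal to $\{p,q_1,\dots,q_m\}$. On a small disk $\Omega'$ around $p$ there are local inverses $\psi_i$ of $\rho\circ f$, with $\psi_i(p)=q_i$ and $\psi_i(\Omega')\cap\Omega'=\emptyset$. By compactness, after shrinking $\Omega'$,
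$$f^{-1}(f(x))\subset\{x,\psi_1(x),\dots,\psi_m(x)\}\quad\text{for all }x\in\Omega'.$$
As $\Omega'$ has no injective points, it is covered by the finitely many closed sets $\{f\circ\psi_i=f\}$. One of them contains a disk. On that disk $\psi_i$ is conformal by Proposition \ref{rigid}, contradicting primality.
\end{proof}

\subsection{Two-dimensional targets}
Now let $n=2$. We record a conformal structure by the tensor density $T=\mu^{-1}dA_\mu$. In coordinates, $T$ is a positive symmetric matrix of determinant $1$. For symmetric $2\times 2$ matrices, write
$$A^\circ=2A-(\tr A)I,\qquad [A,B]=\tr A\tr B-\tr(AB),$$
so that $[A,A]=2\det A$. Choose isothermal coordinates on $M$, in which $\nu=e^{2u}I$.

Let $f$ be a diffeomorphism from a domain in $\Sigma$ to a domain in $M$, and push $T$ forward by $f$. The harmonic map equation $\partial_\alpha T^{\alpha\gamma}+\Gamma^\gamma_{\alpha\beta}T^{\alpha\beta}=0$ and the normalization of $T$ read
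\begin{equation}\label{T}
\dv T+T^\circ\nabla u=0,\qquad [T,T]=2,
\end{equation}
with Euclidean divergence and gradient. If $f$ is varied along a Jacobi field, the variation $\dot T$ of the push-forward satisfies the linearized equations
\begin{equation}\label{Tdot}
\dv\dot T+\dot T^\circ\nabla u=0,\qquad [T,\dot T]=0.
\end{equation}

\begin{prop}\label{sheets}
Let $n=2$. For a generic metric $\nu$, there do not exist $y\in M$, $r\geq 1$, and germs $(T_i,\dot T_i)_{i=1}^r$ at $y$ of solutions to (\ref{T}) and (\ref{Tdot}), with $T_i$ positive, such that
\begin{enumerate}
\item $I,T_1(y),\dots,T_r(y)$ are distinct and every $\dot T_i(y)$ is non-zero, and
\item $\dot T_1+\dots+\dot T_r\equiv 0$.
\end{enumerate}
\end{prop}

\begin{proof}
We may fix $r$. Normalize the coordinates so that $y=0$ and $u(0)=0$. Let $Y_k$ be the semialgebraic set of $k$-jets of $(u,T_i,\dot T_i)$ that satisfy (1), the differential equations through degree $k-1$, and the algebraic equations, including (2), through degree $k$. We claim that the fibres of $Y_k\to Y_{k-1}$ have dimension bounded independently of $k$.

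From here on $T_i$ and $\dot T_i$ denote the values at $0$. Two points of a fibre differ by homogeneous polynomials $(v,t_i,s_i)$ of degree $k$, which solve the constant coefficient system
\begin{gather*}
\dv(t_i+vT_i^\circ)=0,\qquad \dv(s_i+v\dot T_i^\circ)=0,\\
[T_i,t_i]=0,\qquad [T_i,s_i]+[t_i,\dot T_i]=0,\qquad \textstyle\sum_is_i=0.
\end{gather*}
We show that the symbol of this system is injective at some $\zeta\in\R^2\backslash\{0\}$. Put $\eta=(-\zeta_2,\zeta_1)$ and $A(\zeta)=\zeta^{\mathsf T}A\zeta$, and note that $[A,\eta\eta^{\mathsf T}]=A(\zeta)$. For an element of the kernel of the symbol, the first two equations give
$$t_i=-vT_i^\circ+\alpha_i\eta\eta^{\mathsf T},\qquad s_i=-v\dot T_i^\circ+\beta_i\eta\eta^{\mathsf T}$$
for scalars $\alpha_i,\beta_i$. The next two give
$$\alpha_i=\frac{\kappa_iv}{T_i(\zeta)},\qquad\beta_i=v\Big(\frac{\gamma_i}{T_i(\zeta)}-\frac{\kappa_i\dot T_i(\zeta)}{T_i(\zeta)^2}\Big),$$
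where $\kappa_i=[T_i,T_i^\circ]=4-(\tr T_i)^2$ and $\gamma_i=[T_i,\dot T_i^\circ]+[T_i^\circ,\dot T_i]$. Since $\sum_i\dot T_i=0$, the last equation becomes
\begin{equation}\label{poles}
v\sum_{i=1}^r\Big(\frac{\gamma_i}{T_i(\zeta)}-\frac{\kappa_i\dot T_i(\zeta)}{T_i(\zeta)^2}\Big)=0.
\end{equation}
The quadratic forms $T_i(\zeta)$ are irreducible over $\R$ and pairwise non-proportional. We have $\kappa_1\neq0$ because $T_1\neq I$. Also, $\dot T_1$ is not a multiple of $T_1$, because $\dot T_1\neq 0$ and $[T_1,\dot T_1]=0$. Hence the factor $T_1(\zeta)^2$ in the denominator cannot cancel, and the sum in (\ref{poles}) is not identically zero. Wherever it is non-zero we get $v=0$, and then $t_i=s_i=0$.

The symbol is a matrix with $6r+1$ columns, whose rows are homogeneous of degree $0$ or $1$ in $\zeta$. We have shown that it has a non-zero maximal minor $\Pi$, which is homogeneous of degree at most $6r+1$. By Cramer's rule, $\Pi(\partial)$ annihilates each component of a solution. So the fibres have dimension at most $(6r+1)^2$, as claimed.

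It follows that $\dim Y_k=O(k)$. Consider the jets in $\mathcal J_k$ that are obtained from some $e^{2u}I$, with $j^ku$ coming from $Y_k$, by a change of coordinates. The $(k+1)$-jets of coordinate changes have dimension $k^2+O(k)$. So these jets form an invariant semialgebraic set of dimension at most $k^2+O(k)$, while $\dim\mathcal J_k=\frac32k^2+O(k)$. Lemma \ref{thom} applies for large $k$.
\end{proof}

\section{The obstructions to transversality}

\begin{defn}
A prime harmonic map is good if it is somewhere injective, or if $n=2$ and the target metric satisfies the conclusion of Proposition \ref{sheets}.
\end{defn}

The main result of this section places no restriction on the singular set of $f$.

\begin{prop}\label{key}
Let $f$ be good and let $\mathcal S=\{p_1,\dots,p_s\}\subset\Sigma$. Let $X$ be a distributional section of $\mathbf F$ that annihilates every $\G(h)$. Suppose that $\Jb X$ is supported on $\mathcal S$, with order at most $e_i\geq0$ at $p_i$. Then there is a unique
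$$W\in H^0\big(\Sigma,\mathbf L(e_1p_1+\dots+e_sp_s)\big)$$
such that $X=\re W$ on $\Sigma\backslash\mathcal S$.
\end{prop}

\subsection{A local conformal field}
The first half of the next proof is Moore's argument \cite[Lemma 3.1]{Mo}.

\begin{lem}\label{local}
In the setting of Proposition \ref{key}, there is a disk in $\Sigma\backslash\mathcal S$ on which $X=df(\xi)$ for a conformal vector field $\xi$.
\end{lem}

\begin{proof}
Let $T=\mu^{-1}dA_\mu$. A vector field $\xi$ is conformal exactly when the Lie derivative $L_\xi T$ vanishes.

Suppose first that $f$ is somewhere injective. Choose a small disk $\Omega\subset\Sigma\backslash\mathcal S$ of injective points. Then $f(\Omega)$ is a closed submanifold of $U=M\backslash f(\Sigma\backslash\Omega)$, and $f^{-1}(U)=\Omega$. Apply (\ref{mixed}) to $h=u\nu$, where $u$ has compact support in $U$ and vanishes on $f(\Omega)$. We get
$$\int_\Omega du(X)\,|df|^2\,dA=0.$$
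Along $f(\Omega)$, $du$ is an arbitrary compactly supported conormal field. So $X=df(\xi)$ on $\Omega$ for some vector field $\xi$. For general $h$ supported in $U$, (\ref{mixed}) now gives
$$0=\int_\Omega T\cdot L_\xi(f^*h)=-\int_\Omega (L_\xi T)\cdot f^*h.$$
Since $f^*h$ is an arbitrary compactly supported symmetric tensor on $\Omega$, we have $L_\xi T=0$.

In the remaining case $n=2$, and $\Phi\not\equiv0$ by Lemma \ref{regular}. The image of $f$ has interior points. By Sard's theorem, it contains an evenly covered disk $U$ of regular values that misses $f(\mathcal S)$. Let $T_1,\dots,T_r$ be the push-forwards of $T$ from the sheets over $U$, and let $\dot T_i$ be their variations along $X$. By (\ref{mixed}), $\sum_i\int_U\dot T_i\cdot h=0$ for all $h$ supported in $U$. Thus $\sum_i\dot T_i\equiv0$.

No two of the $T_i$ agree on an open set, since $f$ is prime. None equals $I$ on an open set, since $\Phi\not\equiv0$. If each $\dot T_i$ were non-zero on a dense set, some point of $U$ would contradict Proposition \ref{sheets}. So some $\dot T_i$ vanishes on a disk. Writing $X=df(\xi)$ on the corresponding sheet, we have $\dot T_i=-f_*(L_\xi T)$, and the lemma follows.
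\end{proof}

\subsection{Continuation across the singular set}

\begin{proof}[Proof of Proposition \ref{key}]
On $\Sigma\backslash\mathcal S$, the section $X$ is a smooth Jacobi field. Put $\dot\phi=2\langle\nabla_zX,f_z\rangle$. By (\ref{jacobi}),
$$\partial_{\bar z}\dot\phi=-2\langle R(X,f_{\bar z})f_z,f_z\rangle=0,$$
so $\dot\phi\,dz^2$ is a holomorphic quadratic differential on $\Sigma\backslash\mathcal S$. On the disk given by Lemma \ref{local}, $X=Zf_z+\bar Zf_{\bar z}$ with $Z$ holomorphic. There $\nabla_zX=Z'f_z+Z\nabla_zf_z$, and hence
\begin{equation}\label{ode}
2\phi Z'+\phi'Z=\dot\phi.
\end{equation}
We first show that $Z\partial_z$ extends holomorphically to the complement $\Sigma'$ of a finite set, with $X=2\re(Zf_z)$.

\emph{Case 1: $\Phi\not\equiv0$.} Let $\Sigma'$ be the complement of $\mathcal S$ and the zeros of $\Phi$. The left side of (\ref{ode}) is the Lie derivative of $\Phi$ along $Z\partial_z$, so the equation is independent of the coordinate. It is a linear ordinary differential equation without singular points on $\Sigma'$. Its solution $Z\partial_z$ therefore extends to the universal cover of $\Sigma'$. There, $X-2\re(Zf_z)$ is a Jacobi field that vanishes on an open set, so it is zero. At a regular point of $f$, the equation $X=2\re(Zf_z)$ determines $Z$. Regular points are dense, so $Z\partial_z$ descends to $\Sigma'$.

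\emph{Case 2: $\Phi\equiv0$.} Let $\Sigma'$ be the complement of $\mathcal S$ and the branch points. On $\Sigma'$ the map is a conformal immersion, and we can write $X=2\re(Zf_z)+Y$ with $Z$ smooth and $Y$ normal. By (\ref{ode}), $\dot\phi$ vanishes on a disk, and hence everywhere. This says that
$$\overline{Z_{\bar z}}\,\langle f_{\bar z},f_z\rangle=\langle Y,\nabla_zf_z\rangle,$$
so $|Z_{\bar z}|\lesssim|Y|$ locally. By (\ref{jacobi}), $\Jb(Zf_z)=-4\sigma^{-2}\nabla_z(Z_{\bar z}f_z)$, whose normal part is $O(|Z_{\bar z}|)$. In a local frame of the normal bundle, the normal part of $\Jb X=0$ thus gives $|\Delta Y|\lesssim|Y|+|\nabla Y|$. Since $Y$ vanishes on a disk and $\Sigma'$ is connected, $Y=0$. Then $Z_{\bar z}=0$ as well.

In both cases, $W=2Zf_z$ is a holomorphic section of $\mathbf L$ over $\Sigma'$ with real part $X$, and it is the only one. Since $\nabla_z\overline W=\overline{\nabla_{\bar z}W}=0$, we have
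$$\nabla_zW=2\nabla_zX,\qquad\nabla_{\bar z}W=0.$$
So $|\nabla W|\lesssim|\nabla X|$, however degenerate $df$ may be. Consider a puncture of $\Sigma'$. Put $e=e_i$ if it is $p_i$, and $e=0$ otherwise. Integrating the bound of Lemma \ref{kernel}(1) along rays gives $|W|\lesssim|z|^{-e}$ if $e\geq1$, and $|W|\lesssim\log|z|^{-1}$ if $e=0$. Hence $W$ has a pole of order at most $e$.
\end{proof}

\subsection{Conditions on jets}\label{conditions}
Let $g\geq 1$, and fix a family $(\mu_t)_{t\in P}$ with $\dim P=d$. Let $J^e_s$ be the manifold of $e$-jets of maps $\Sigma\to M$ at $s$ distinct points $\mathbf p=(p_1,\dots,p_s)$. We allow $s=0$, in which case it is a point.

A \emph{condition} is a submanifold $Q\subset P\times J^e_s$, whose codimension we denote by $N$. Given a family $(\nu_t)$, a \emph{solution} of $Q$ is a triple $(t,f,\mathbf p)$ such that $f$ is harmonic for $(\mu_t,\nu_t)$ and $(t,j^ef(\mathbf p))\in Q$. Linearizing these equations in $(t,f,\mathbf p)$ gives a Fredholm operator $\mathcal D$. Since $\Jb$ has index $0$,
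\begin{equation}\label{index}
\operatorname{index}\mathcal D=d+2s-N.
\end{equation}
A covector $\lambda$ conormal to $Q$ at a solution defines a distribution $V\mapsto\lambda(j^eV(\mathbf p))$, supported at the points $p_i$. We call it a conormal distribution.

\begin{defn}
The obstruction space $\mathcal O$ of a solution consists of the distributional sections $X$ of $\mathbf F$ that annihilate every $\G(h)$ and for which $\Jb X$ is a conormal distribution.
\end{defn}

We need two kinds of conditions. Given positive integers $m_1,\dots,m_s$ with sum $b$, the \emph{branching condition} is
$$\partial_z^jf(p_i)=0\quad\text{for }1\leq j\leq m_i\text{ and }1\leq i\leq s.$$
Here $f$ is written in coordinates on $M$, and $z$ is a complex coordinate for $\mu_t$. By the chain rule, the condition does not depend on these choices. It has codimension $N=2nb$, and it is satisfied by a harmonic map with branch divisor $\sum m_ip_i$.

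\begin{lem}\label{branch}
Let $f$ be good, with branch divisor $D=\sum m_ip_i$. For the corresponding branching condition, $\dim\mathcal O\leq 2h^0(\mathbf K^{-1}(2D))$.
\end{lem}

\begin{proof}
Proposition \ref{key} gives a real linear map $X\mapsto W$ from $\mathcal O$ to the holomorphic sections of $\mathbf L(D)\simeq\mathbf K^{-1}(2D)$. If $W=0$, then $X$ is supported at the points $p_i$. The top order part of a conormal distribution at $p_i$ has the form $\re(c\,\partial_z^j)$ with $c\in\C^n$, which is not divisible by $\partial_z\partial_{\bar z}$ unless it is zero. So $X=0$ by Lemma \ref{kernel}(3).
\end{proof}

Let $\mathcal L_1$ be the set of $2$-jets of rank $1$, which has codimension $n-1$. At such a jet, rotate the complex coordinate so that $\partial_y$ spans the kernel. When $n=2$, let $\mathcal L_{1,1}\subset\mathcal L_1$ be the set where also $\partial_y\det df=0$; it has codimension $2$ in the space of jets. A \emph{Whitney condition} requires that
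$$f(p_1)=\dots=f(p_s),$$
and that each $j^2f(p_i)$ lie in a prescribed one of $\mathcal L_1$, $\mathcal L_{1,1}$, and the whole jet space. These conditions are invariant under diffeomorphisms of $\Sigma$.

\begin{lem}\label{whitney}
Let $f$ be a good and unbranched solution of a Whitney condition. Then every element of $\mathcal O$ equals $df(\xi)$ for a global conformal vector field $\xi$. In particular, $\dim\mathcal O\leq a$.
\end{lem}

\begin{proof}
Let $X\in\mathcal O$, and suppose that $\Jb X$ has order exactly $e\geq1$ at $p=p_i$. Then $df_p$ has rank $1$. We claim that the top order part of $\Jb X$ at $p$ is
$$V\mapsto\langle\partial_y^eV(p),\mathbf n\rangle$$
for some non-zero $\mathbf n$ orthogonal to the image of $df_p$. For $e=1$ this holds because the normal space of $\mathcal L_1$ is $\operatorname{Hom}(\ker df_p,\coker df_p)$. The case $e=2$ arises only from the extra equation defining $\mathcal L_{1,1}$. The second order part of its linearization is $\det(f_x,V_{yy})+\det(V_{xy},f_y)$, and $f_y(p)=0$. This proves the claim.

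Extend $\mathbf n$ smoothly. By Lemma \ref{kernel}(2),
$$\langle X,\mathbf n\rangle=C\,\partial_y^e\log|z|+o(|z|^{-e}),\qquad C\neq0.$$
On the other hand, $f_z(p)\neq0$, so Proposition \ref{key} gives $X=2\re(Zf_z)$ with $|Z|\lesssim|z|^{-e}$. Since $\langle f_z,\mathbf n\rangle$ vanishes at $p$, we get $|\langle X,\mathbf n\rangle|\lesssim|z|^{1-e}$. This is a contradiction, because $\partial_y^e\log|z|$ is a non-zero homogeneous function of degree $-e$.

So $\Jb X$ has order $0$ at every point, and $W$ is a holomorphic section of $\mathbf L\simeq\mathbf K^{-1}$. The distribution $X-\re W$ has finite support, and $\Jb(X-\re W)=\Jb X$ has order $0$. By Lemma \ref{kernel}(3), $X=\re W$.
\end{proof}

\section{Immersions and embeddings}

\subsection{Counting dimensions}
By Proposition \ref{sard}, for a given condition $Q$ and a generic family $(\nu_t)$, every solution satisfies
\begin{equation}\label{generic}
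\dim\coker\mathcal D\leq\dim\mathcal O.
\end{equation}
We use only countably many conditions, so we may assume (\ref{generic}) for all of them. By Theorem A, or by Proposition \ref{sheets} when $n=2$ and $P$ is a point, we may also assume that all prime harmonic maps are good.

Each of our conditions is preserved by the flow of any conformal vector field $\xi$. So the kernel of $\mathcal D$ contains the vectors $(0,df(\xi),-\xi(\mathbf p))$, which span a space of dimension $a$ when $f$ is prime. With (\ref{index}) and (\ref{generic}), this shows that every prime solution satisfies
\begin{equation}\label{count}
d\geq N-2s+a-\dim\mathcal O.
\end{equation}

\begin{lem}\label{unbranched}
Let $g\geq 1$. Suppose that $n\geq3$ and $d<2n-4$, or that $n=2$ and $P$ is a point. For a generic family, every prime harmonic map is unbranched.
\end{lem}

\begin{proof}
Suppose that $f$ is prime, with branch divisor $D=\sum_{i=1}^sm_ip_i$ of degree $b\geq s\geq1$. Write $h^0=h^0(\mathbf K^{-1}(2D))$. By (\ref{count}) and Lemma \ref{branch},
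\begin{equation}\label{bcount}
d\geq(2n-2)b+a-2h^0.
\end{equation}
The bundle has degree $2b+2-2g$. Hence $h^0=2b$ if $g=1$, and $h^0\leq2b-1$ if $g\geq2$. In both cases $d\geq(2n-6)b+2$. For $n\geq3$ this gives $d\geq 2n-4$, contrary to the hypothesis.

Now let $n=2$ and $d=0$. By Lemma \ref{regular}, $\Phi\not\equiv0$. Its divisor is $2D+D'$ with $D'$ effective, so $g\geq2$ and $b\leq2g-2$. Inequality (\ref{bcount}) says that $h^0\geq b$. The bundle $\mathbf K^{-1}(2D)\simeq\mathbf K(-D')$ is special, and Clifford's theorem gives $h^0\leq b-g+2$. The only remaining possibility is $g=2$ and $h^0=b\in\{1,2\}$.

In that case $\mathbf K^{-1}(2D)$ is trivial if $b=1$ and canonical if $b=2$. So $2D$ is a divisor of $\mathbf K^{b}$. Since the Abel--Jacobi map is non-constant, this confines $\mathbf p$ to a proper analytic subset of $\Sigma^s$ that depends only on $\mu$ and the $m_i$. That subset is a countable union of submanifolds of codimension at least $2$. Add to the branching condition the requirement that $\mathbf p$ lie in one of them. This raises $N$ by at least $2$ and does not change the conormal distributions or $\mathcal O$. Now (\ref{count}) gives $0\geq(4b+2)-2b-2b$, which is false.
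\end{proof}

\begin{proof}[Proof of Theorem C]
Under either hypothesis we have $d<2n-4$, so prime maps are unbranched. By Lemma \ref{whitney} and (\ref{count}), a Whitney condition can have a prime solution only if
\begin{equation}\label{wcount}
d\geq N-2s.
\end{equation}
A point of rank $1$ has $s=1$ and $N=n-1$, so it requires $d\geq n-3$. A double point has $s=2$ and $N=n$, so it requires $d\geq n-4$. Optimality is proved in Section \ref{sharp}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $P$ be a point, let $\nu$ be generic, and let $f$ be prime. Then $f$ is good and unbranched. For $s=0$ we have $\mathcal D=\Jb$ up to sign, so (\ref{generic}) and Lemma \ref{whitney} give $\dim\ker\Jb\leq a$. Thus every Jacobi field is $df(\xi)$ with $\xi$ conformal.

We claim that $\mathbf p\mapsto j^2f(\mathbf p)$ is transverse to every Whitney condition $Q$. At a solution, the cokernel of $\mathcal D$ is dual to the space of pairs $(X,\lambda)$ such that $\lambda$ is conormal to $Q$, $\lambda$ annihilates the image of $d(j^2f)$, and $\Jb X$ is the distribution defined by $\lambda$. This space has dimension at most $a$, so it consists of the pairs $(df(\xi),0)$.

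If transversality failed, there would be a conormal $\lambda\neq0$ annihilating the image of $d(j^2f)$. Since $Q$ is invariant under diffeomorphisms of $\Sigma$, every vector field $\xi$ satisfies
$$\lambda\big(j^2(df(\xi))(\mathbf p)\big)=\lambda\big(d(j^2f)(\xi(\mathbf p))\big)=0.$$
So the distribution defined by $\lambda$ annihilates $\ker\Jb$, and therefore equals $\Jb X$ for some $X$. The pair $(X,\lambda)$ contradicts the previous paragraph. This proves the claim.

The theorem now follows from the classical criteria \cite[Chapters III, VI, and VII]{GG}. Transversality to the diagonals gives normal crossings, and gives injectivity if $n\geq5$. Transversality to $\mathcal L_1$ means that $f$ is an immersion if $n\geq4$, and that its singular points are cross-caps if $n=3$. For $n=2$, transversality to $\mathcal L_1$ and $\mathcal L_{1,1}$ means that the singular points are folds and cusps, and the conditions with every jet in $\mathcal L_1$ give normal crossings of the fold curves. Finally, consider a cross-cap sharing its image with another point, or a cusp sharing its image with another singular point. Both have $s=2$ and $N=5$, and are excluded by (\ref{wcount}).
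\end{proof}

\subsection{The weak Whitney theorems}
Let $g\geq2$. As in \cite{Sa2}, call $\mu$ exceptional if $(\Sigma,\mu)$ has an anti-holomorphic involution, or a holomorphic map of degree at least $2$ onto a surface of genus at least $2$. A harmonic map without regular points factors through a geodesic \cite[Theorem 3]{Sam}. A map that factors through a geodesic, a sphere, or a torus is not admissible. So by Theorem \ref{factor}, if $\mu$ is not exceptional, every harmonic map in an admissible class is prime.

\begin{lem}\label{exceptional}
The exceptional points of Teichm\"uller space lie in countably many smooth images of manifolds of dimension at most $6g-6-k_g$.
\end{lem}

\begin{proof}
The fixed set of an orientation reversing involution has dimension $3g-3$. A covering of degree $m\geq2$ of a surface of genus $g_0\geq2$ has at most $r=2g-2-m(2g_0-2)$ branch values. The coverings of a given topological type thus depend on at most $6g_0-6+2r$ parameters, and
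$$(6g-6)-(6g_0-6+2r)=2(g-1)+(4m-6)(g_0-1)\geq2g.$$
There are countably many types and markings.
\end{proof}

\begin{proof}[Proof of Corollary D]
The map $f_{\mu,\nu}$ depends continuously on $(\mu,\nu)$ in the $C^1$ topology \cite[Theorem 3.1]{EL}. So $\M^*$, $\M^I$, and $\M^E$ are open. We show that any continuous map $D^d\to\M$ can be uniformly approximated by maps into $\M^*$ if $d<k$, into $\M^I$ if $d<\min\{k,n-3\}$, and into $\M^E$ if $d<\min\{k,n-4\}$. The case $d=0$ gives density. Connectivity follows too. Indeed, two close maps are joined by a short homotopy, obtained by interpolating linearly and uniformizing on $\Sigma$. If the boundary starts in one of the three open sets, it stays there.

Given a family $(\mu_t,\nu_t)$ over $D^d$, the harmonic maps take values in the interior of a compact set $K\subset M$, and this remains true after a small perturbation. By approximation, we may assume that the family is defined on an open disk $P\supset D^d$, and is smooth on $P\times\Sigma$ and near $P\times K$. In finite regularity, this is where we use the convention of Remark \ref{holder}.

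The projection from hyperbolic metrics to Teichm\"uller space is a submersion \cite{EE}. If $d<k_g$, Lemma \ref{exceptional} and Sard's theorem let us perturb $(\mu_t)$ so that no $\mu_t$ with $t\in D^d$ is exceptional. All harmonic maps in $\mathbf f$ are then prime, for any target metric. Extend $(\nu_t)$ from a neighbourhood of $K$ to a smooth family on $M$, perturb it by Theorems A and C, and cut off the perturbation outside $K$. This gives the required approximation.

Now assume the last hypothesis of the corollary. It suffices to show that every harmonic map $f$ in $\mathbf f$ is prime, since then there is no need to avoid exceptional metrics. If $f$ is not prime, Theorem \ref{factor} gives $f=f_0\circ\pi$, where $\pi:\Sigma\to\Sigma_0$ is a non-trivial branched covering or the quotient by an orientation reversing involution. In both cases $\pi_1(\Sigma_0)$ has fewer than $2g$ generators and contains $\pi_*\pi_1(\Sigma)$ with finite index. The hypothesis forces $(f_0)_*\pi_1(\Sigma_0)=f_*\pi_1(\Sigma)\simeq\pi_1(\Sigma)$. This is impossible, because $\pi_1(\Sigma)$ needs $2g$ generators. The optimality of $k_g$ is proved below.
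\end{proof}

\subsection{Optimality}\label{sharp}

\begin{lem}\label{onto}
Let $g\geq3$, and let $f$ be an unbranched, somewhere injective harmonic map with no non-zero Jacobi fields. For $p\neq q$, the map
$$h\mapsto\big(j^1V(p),j^1V(q)\big),\qquad V=\Jb^{-1}\G(h),$$
is onto.
\end{lem}

\begin{proof}
Let $\lambda$ annihilate the image. View $\lambda$ as a distribution of order at most $1$, and put $X=\Jb^{-1}\lambda$. Proposition \ref{key} applies to $X$, and $W=0$ because $\mathbf K^{-1}(p+q)$ has negative degree. So $X$ has finite support, and Lemma \ref{kernel}(3) gives $X=0$ and $\lambda=0$.
\end{proof}

\begin{proof}[Optimality in Theorem C]
Let $\Sigma_0$ be a hyperbolic surface of genus $2$, and let $M_n=\mathbb H^n/\pi_1(\Sigma_0)$ be the Fuchsian $n$-manifold, so that $\Sigma_0\subset M_3\subset M_n$. Let $f_0:\Sigma\to\Sigma_0$ be a holomorphic double covering with two branch points; here $g=4$. Then $f_0$ is harmonic in $M_n$, and by negative curvature it has no non-zero Jacobi fields \cite[Theorem 4]{Sam}.

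Perturb $\mu$ so that it is not exceptional, and then perturb the metric of $M_3$ near $\Sigma_0$ by Theorem B. The implicit function theorem gives a harmonic map $f:\Sigma\to M_3$ that is close to $f_0$ and in general position. Near a branch point, $f_0=(z^2,0)$ in suitable coordinates. Along a small circle its differential is a non-contractible loop in the space of $2$-frames of $\R^3$, which is homotopy equivalent to $SO(3)$. The same holds for $f$, so $f$ has a singular point $p_0$, necessarily a cross-cap.

Extend the perturbation to $M_n$, invariantly under the isometric involution that fixes $M_3$. Then $M_3$ stays totally geodesic and $f$ is harmonic in $M_n$. If the perturbation is small, the curvature is negative and Lemma \ref{onto} applies to $f$.

Since $p_0$ is a cross-cap in $M_3$, the derivative of $p\mapsto j^1f(p)$ at $p_0$ has rank $2$ in the $(n-1)$-dimensional normal space to the jets of rank $1$. By Lemma \ref{onto}, there are $n-3$ variations of the metric that span the remaining normal directions. For the resulting family of harmonic maps $f_t$, the map $(t,p)\mapsto j^1f_t(p)$ meets the jets of rank $1$ transversely at $(0,p_0)$. Hence every nearby family with $d=n-3$ has a non-immersed harmonic map close to $f$. That map is somewhere injective, and so prime.

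Now let $n\geq4$. Near $p_0$ there are regular points $p\neq q$ with $f(p)=f(q)$. By Lemma \ref{onto}, after a further small change of metric we still have $f(p)=f(q)$, and the two tangent planes span a $4$-dimensional space. By the same lemma, there are $n-4$ variations that make $(t,p,q)\mapsto(f_t(p),f_t(q))$ meet the diagonal transversely. So every nearby family with $d=n-4$ has a prime harmonic map that is not injective.
\end{proof}

\begin{proof}[Optimality in Corollary D]
Let $M$ be closed and negatively curved. Let $\M(\Sigma)$ consist of all hyperbolic metrics, and let $\M(M)$ be a connected open set of negatively curved metrics. If $g=2$, let $\iota$ be an orientation reversing involution of $\Sigma$ whose quotient is a pair of pants. If $g\geq3$, let $\iota$ be an orientation preserving involution whose quotient has genus $2$. By the count in Lemma \ref{exceptional}, the fixed set of $\iota$ in Teichm\"uller space is a closed submanifold $\mathcal Z$ of codimension exactly $k_g$.

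Since $\pi_1(M)$ contains a free group of rank $2$, there is an admissible class $\mathbf f$ that factors through $\Sigma/\iota$. If $\mu$ lies over $\mathcal Z$, it has an isometry isotopic to $\iota$, and this isometry preserves $f_{\mu,\nu}$ by uniqueness. So the projection of $\M^*$ misses $\mathcal Z$.

Take a small $k_g$-disk in $\M$ whose projection meets $\mathcal Z$ once, transversely. By the approximation statement proved above, we can move its boundary slightly into $\M^*$. The disk has intersection number $1$ modulo $2$ with $\mathcal Z$, so it cannot be deformed into $\M^*$ relative to its boundary. Thus $\M^*\subset\M$ is not $k_g$-connected.
\end{proof}

\appendix
\section{Transversality theorems}

We use the notation of Section \ref{conditions}. The result below is a variant of Smale's theorem \cite{Sm}, in which the universal space of solutions need not be a manifold.

\begin{prop}\label{sard}
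Let $Q$ be a condition. For a generic family $\nu=(\nu_t)_{t\in P}$, every solution of $Q$ satisfies $\dim\coker\mathcal D\leq\dim\mathcal O$.
\end{prop}

\begin{proof}
It is enough to treat the solutions with $\dim\mathcal O=c$ for a fixed integer $c$. Put $i=d+2s-N$, fix $l>|i|+c$, and work with maps of Sobolev class $W^{m,2}$, where $m>e+l+3$. Harmonic maps of this class are smooth.

Write $x=(t,f,\mathbf p)$, and let $(\nu_0,x_0)$ be a solution with $\dim\mathcal O=c$. In charts near it, the solutions are the zeros of a map $F(\nu,x)$ with values in $W^{m-2,2}(\mathbf F)\times\R^N$. Its components are the tension field and local defining functions for $Q$. This map depends only on $x$ and on the restriction of $\nu$ to a compact subset of $P\times M$. It is $C^l$ when that restriction is measured in a $C^{m'}$ norm with $m'$ large. At a zero, $D_xF=\mathcal D$.

Consider the total derivative of $F$ at $(\nu_0,x_0)$, with $\nu$ varied in smooth, compactly supported directions. A functional annihilating its image is a pair $(X,\lambda)$, with $X$ a distributional section and $\lambda$ conormal to $Q$. Varying $\nu$ and $f$ shows that $X\in\mathcal O$. If $X=0$, then $\lambda=0$, because the variations of $(t,j^ef(\mathbf p))$ span the tangent space of $P\times J^e_s$. So the total derivative has corank at most $c$.

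Solve the component of $F=0$ in the image of $D_xF(\nu_0,x_0)$ by the implicit function theorem. The zeros of $F$ near $(\nu_0,x_0)$ then correspond to the zeros of a $C^l$ map
$$G(\nu,\kappa)\in\R^r,\qquad\kappa\in\R^{r+i}.$$
At corresponding zeros, $D_\kappa G$ and $\mathcal D$ have the same corank. If $r\leq c$, there is nothing to prove near $(\nu_0,x_0)$.

Otherwise, the total derivative of $G$ at $(\nu_0,0)$ has rank at least $r-c$. We can therefore choose $r-c$ components $G'$ of $G$, a finite-dimensional space $H$ of smooth, compactly supported variations, a closed neighbourhood $\mathcal U$ of $\nu_0$ for the above $C^{m'}$ norm, and a closed ball $B$ around $0$, with the following property. For each $\nu\in\mathcal U$, the map
$$(h,\kappa)\mapsto G'(\nu+h,\kappa),\qquad h\in H,$$
is a submersion near $\{0\}\times B$.

Let $\mathcal B$ be the set of $\nu\in\mathcal U$ for which $G'(\nu,\cdot)$ has a critical zero in $B$. It is closed, since $B$ is compact. For $\nu\in\mathcal U$, the zero set of the submersion above is a $C^l$ manifold of dimension $\dim H+i+c$. Sard's theorem applies to its projection to $H$, and gives arbitrarily small $h$ with $\nu+h\notin\mathcal B$. So $\mathcal B$ is nowhere dense in the strong topology. For $\nu\in\mathcal U\backslash\mathcal B$, every solution near $x_0$ has $\dim\coker\mathcal D\leq c$.

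The neighbourhoods of $(\nu_0,x_0)$ that we have used are neighbourhoods for the compact-open $C^\infty$ topology on $\nu$ and the $W^{m,2}$ topology on $f$. These topologies are second countable, so countably many such neighbourhoods cover all solutions with $\dim\mathcal O=c$. The complement of the union of the corresponding sets $\mathcal B$ is the required residual set.
\end{proof}

\end{document}
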